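# A short proof of Kollár's theorem on the torsion of positive Seifert 5-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kollár determined the possible torsion subgroups of $H_2(L,\mathbb Z)$ when $L$ is a 5-dimensional Seifert bundle over a Fano orbifold with $H_1(L,\mathbb Z)=0$. He also realized each of them by an Einstein manifold. His list consists of the groups $(\mathbb Z/m)^{2g}$ with $(m-2)(g-1)<4$. We derive this inequality directly, without the classification of rational surfaces. For the converse, the same inequality produces a single family of examples for $g\ge2$, and one estimate gives Einstein metrics on all of them.

## 1. Introduction

Homology and cohomology have integer coefficients unless indicated otherwise.

In a five-dimensional *Seifert bundle* $f:L\to(S,\Delta)$, the total space $L$ is a closed connected 5-manifold. It has an effective circle action with finite stabilizers, and the slices of the action make $S=L/S^1$ a complex orbifold. The *branch divisor* is
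$$\Delta=\sum_i\Big(1-\frac1{m_i}\Big)D_i,$$
where $m_i\ge2$ is the order of the stabilizer over a general point of the irreducible curve $D_i$. The condition $c_1^{orb}(S,\Delta)>0$ means that $-(K_S+\Delta)$ is ample. In that case we call the bundle *positive*.

We prove the main theorem of [K1], which is Theorem 1.4 there and Theorem 4 in the arXiv version.

**Theorem (Kollár).** *Let $L\to(S,\Delta)$ be a positive five-dimensional Seifert bundle with $H_1(L)=0$. Then $\operatorname{tors}H_2(L)$ is one of the groups*
$$(\mathbb Z/m)^2\ (m\ge1),\quad(\mathbb Z/5)^4,\quad(\mathbb Z/4)^4,\quad(\mathbb Z/3)^4,\quad(\mathbb Z/3)^6,\quad(\mathbb Z/3)^8,\quad(\mathbb Z/2)^{2g}\ (g\ge1).$$
*Conversely, each of these groups occurs for such an $L$ carrying an Einstein metric, in fact a Sasaki–Einstein metric.*

These are exactly the groups $(\mathbb Z/m)^{2g}$ with $m,g\ge1$ and
$$(m-2)(g-1)<4.\tag{$*$}$$

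### Previous work

The proof in [K1] has three parts.

1. The formula $\operatorname{tors}H_2(L)\cong\bigoplus(\mathbb Z/m_i)^{2g(D_i)}$ comes from the Leray spectral sequence of $f$, after a study of the integral cohomology of singular surfaces. Kollár gave a shorter, purely topological derivation in [K2].
2. The genera are bounded by using the rationality of $S$, passing to a minimal model, and enumerating curve classes on $\mathbb P^2$, $\mathbb P^1\times\mathbb P^1$ and the Hirzebruch surfaces $\mathbb F_n$. The sequel [K3] uses the same case analysis.
3. The examples come from several separate constructions. Their metrics require multiplicity estimates at smooth, branch and singular points. Their total spaces come from the classification of Seifert bundles, with criteria for smoothness and for $H_1=0$.

Later papers construct Sasaki–Einstein metrics with prescribed second Betti number as well [BN, PW, JKPW]. The last two use $\delta$-invariant computations. The simplest proof of the Theorem previously known to me is that of [K1], with its first part replaced by [K2].

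### What is new

The statement is Kollár's. The contribution of this paper is the proof.

- **The restriction needs no enumeration** (§3). Adjunction gives $C^2>m(2g-2)$ for a branch curve $C$ of multiplicity $m$ and genus $g\ge2$. A classical bound gives $C^2\le4g+4$. Together they give $(*)$. The classical bound is a special case of results of Hartshorne [Ha], and we include its short proof. We use neither the rationality of $S$ nor the list of minimal surfaces.
- **All groups with $g\ge2$ come from one family** (§4). Condition $(*)$ says that a certain linear system is base point free. One convex decomposition then gives all the metrics, and one $2\times2$ determinant gives $H_1(L)=0$. The classification of Seifert bundles is not needed. Except for $(m,g)=(3,3)$, the base orbifolds are among those used in [K1]. What is new is their uniform construction and verification.
- **The homology formula needs no integral cohomology of $S$** (§2). This is a smaller gain. We use Kollár's sheaf, but equivariant cohomology isolates the one group that matters.

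No result of [K1], [K2] or [K3] is assumed. Besides textbook topology and surface theory, we use the two general existence theorems for Einstein metrics that [K1] also quotes. They are stated in §4.1. We do not treat the further results of [K1] that classify Seifert structures on particular manifolds.

## 2. The torsion comes from the branch curves

Let $x\in S$, and let $\mu_r$, with $r=r(x)$, be the stabilizer of the orbit over $x$. An orbifold chart at $x$ is a ball in $\mathbb C^2$ with a faithful diagonal action of $\mu_r$. Only points on the two axes can have nontrivial stabilizers, and the image of each axis is a smooth curve.

The subgroups fixing the two axes pointwise meet trivially in a cyclic group, so their orders are coprime. Hence each $D_i$ is smooth, and branch curves that meet have coprime multiplicities. Let $g_i$ be the genus of $D_i$.

**Proposition 1.** *If $H_1(L)=0$, then $H^1(S)=0$ and $\operatorname{tors}H_2(L)\cong\bigoplus_i(\mathbb Z/m_i)^{2g_i}$.*

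*Proof.* By Poincaré duality and universal coefficients, $H^1(L)=H^4(L)=0$, the groups $H^2(L)$ and $H^5(L)$ are torsion free, and $\operatorname{tors}H_2(L)\cong\operatorname{tors}H^3(L)$.

Let $B=(L\times S^\infty)/S^1$, and let $e\in H^2(B)$ be the Euler class of the circle bundle $L\times S^\infty\to B$. The Gysin sequence gives $H^1(B)=0$ and exact sequences
$$
\begin{aligned}
&0\to\mathbb Z\to H^2(B)\to H^2(L),\\
&0\to H^3(B)\to H^3(L)\to H^2(B),\\
&0\to H^3(B)\to H^5(B)\to H^5(L).
\end{aligned}
$$
By the first, $H^2(B)$ is torsion free. The other two then give
$$\operatorname{tors}H^3(L)\cong\operatorname{tors}H^3(B)\cong\operatorname{tors}H^5(B).$$

To compute $H^5(B)$, consider the projection $\rho:B\to S$ and put $\mathcal R^q=R^q\rho_*\mathbb Z$. The preimage of a chart centered at $x$ is homotopy equivalent to $S^\infty/\mu_{r(x)}$, whose cohomology ring is $\mathbb Z[e]/(r(x)e)$. Thus $\mathcal R^0=\mathbb Z$, so $H^1(S)$ injects into $H^1(B)=0$.

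Moreover, $\mathcal R^q=0$ for odd $q$, and the support of $\mathcal R^2$ has real dimension at most $2$. So the only term of total degree $5$ in the Leray spectral sequence is $H^1(S,\mathcal R^4)$. Its differentials vanish, since $H^4(S,\mathcal R^2)=H^6(S)=0$. Therefore $H^5(B)\cong H^1(S,\mathcal R^4)$.

The stalk of $\mathcal R^4$ at $x$ is $\mathbb Z/r(x)$, generated by $e^2$. Since $m_i$ divides $r(x)$ for $x\in D_i$, sending $e^2$ to $(1,\dots,1)$ defines a map of sheaves
$$\mathcal R^4\to\bigoplus_i(\mathbb Z/m_i)_{D_i}.$$
It is surjective by the Chinese remainder theorem, and its kernel has finite support. Hence
$$H^5(B)\cong\bigoplus_iH^1(D_i,\mathbb Z/m_i)\cong\bigoplus_i(\mathbb Z/m_i)^{2g_i}.\qquad\square$$

## 3. The restriction

**Lemma 2** (cf. [Ha]). *Let $X$ be a smooth projective surface with $b_1(X)=0$, and let $C\subset X$ be a smooth irreducible curve of genus $g\ge2$. Then $C^2\le4g+4$.*

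*Proof.* Suppose that $C^2\ge4g+5$. After successively contracting $(-1)$-curves disjoint from $C$, we may assume that there are none. Write $K=K_X$.

The curve $C$ is nef and $K\cdot C=2g-2-C^2<0$, so $h^0(K)=0$. Hence $\chi(\mathcal O_X)=1$. Noether's formula gives $K^2=10-b_2(X)$, and Riemann–Roch gives $h^0(K+C)\ge g>0$.

The effective class $K+C$ is nef. Indeed, suppose that $(K+C)\cdot A<0$ for an irreducible curve $A$. Then $A^2<0$, so $A\ne C$ and $K\cdot A<-C\cdot A\le0$. Thus $A$ is a $(-1)$-curve with $C\cdot A=0$, which we have excluded.

It follows that
$$0\le(K+C)^2=K^2+4g-4-C^2\le1-b_2(X).$$
So $b_2(X)=1$ and $(K+C)^2=0$. This forces $K+C\equiv0$, contradicting $(K+C)\cdot C=2g-2>0$. $\square$

**Proof of the first half of the Theorem.** Let $\pi:X\to S$ be the minimal resolution. Its exceptional fibers are chains of rational curves, so $b_1(X)=b_1(S)=0$ by Proposition 1. Since the resolution is minimal,
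$$\pi^*(K_S+\Delta)=K_X+\Delta_X\quad\text{with }\Delta_X\ge0.$$

Let $C_i\cong D_i$ be the strict transform of $D_i$. Write $\Delta_X=(1-\frac1{m_i})C_i+R_i$, where $R_i\ge0$ does not contain $C_i$. Positivity and adjunction give
$$0>(K_X+\Delta_X)\cdot C_i=2g_i-2-\frac{C_i^2}{m_i}+R_i\cdot C_i,$$
that is,
$$C_i^2>m_i(2g_i-2)+m_i\,R_i\cdot C_i.\tag{1}$$

Suppose that two distinct curves $C_i,C_j$ have positive genus. Since $m_iR_i\ge C_j$, inequality (1) gives $C_i^2>C_i\cdot C_j\ge0$. Likewise $C_j^2>C_i\cdot C_j$. The two curves then span a positive definite plane, contradicting the Hodge index theorem.

So at most one branch curve has positive genus. By Proposition 1, $\operatorname{tors}H_2(L)$ is either trivial or $(\mathbb Z/m)^{2g}$, where $m$ and $g$ are the multiplicity and genus of that curve $C$. If $g=1$, then $(*)$ holds. If $g\ge2$, then (1) and Lemma 2 give
$$m(2g-2)<C^2\le4g+4,$$
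which yields $(*)$. $\square$

## 4. The examples

Fix $(m,g)$ satisfying $(*)$. The trivial group is covered by $m=g=1$, so we assume $m\ge2$ when $g\ge2$. We construct a Kähler–Einstein orbifold and take $L$ to be the unit circle bundle of its canonical bundle.

### 4.1. Standard tools

We abbreviate "log canonical" to lc. The following facts about $\mathbb Q$-divisors on a smooth surface are in [KM, §2.3 and Theorem 5.50].

**(L1)** A normal crossing divisor with coefficients at most $1$ is lc. Being lc at a point is preserved by decreasing coefficients and by taking convex combinations.

**(L2)** (Inversion of adjunction.) Let $A$ be a smooth curve germ at $p$, and let $\Gamma\ge0$ not contain $A$. If $(A\cdot\Gamma)_p\le1$, then $A+\Gamma$ is lc at $p$. In particular, taking $A$ general, $\Gamma$ is lc at $p$ if $\operatorname{mult}_p\Gamma\le1$.

Now let $(S,\Delta)$ be a compact complex 2-orbifold with $-(K_S+\Delta)$ ample. We use two existence theorems.

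**(E1)** (Nadel [Na], Demailly–Kollár [DK, §6].) Suppose there is $\gamma>2/3$ such that $(S,\Delta+\gamma D)$ is Kawamata log terminal (klt) for every effective $\mathbb Q$-divisor $D\equiv-(K_S+\Delta)$. Then $(S,\Delta)$ has an orbifold Kähler–Einstein metric.

An orbifold pair $(S,\Delta)$ is klt. So the hypothesis of (E1) holds, for any $\gamma\in(2/3,1)$, if all the pairs $(S,\Delta+D)$ are lc.

**(E2)** (Kobayashi [Kb], Boyer–Galicki [BG].) Suppose that $(S,\Delta)$ is Kähler–Einstein and that the unit circle bundle $L$ of its orbifold canonical bundle is a manifold. Then $L$ has a Sasaki–Einstein metric.

### 4.2. The orbifolds for $g\ge2$

Put
$$n=(m-1)(g-1)-1,\qquad d=m(g-1)+1,\qquad c=d-2n=3-(m-2)(g-1).$$
Then $n\ge0$, and $(*)$ says exactly that $c\ge0$.

Let $X=\mathbb F_n$, with fiber $F$ and a section $E$ with $E^2=-n$. Then $K_X\sim-2E-(n+2)F$. The class
$$2E+dF=2(E+nF)+cF$$
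is base point free and has positive square. Let $C$ be a general member. It is smooth and irreducible, and it meets $E$ transversally in $c$ points.

We have $K_X+C\sim(g-1)F$. Hence $C$ has genus $g$, and
$$-mK_X-(m-1)C=C-m(K_X+C)\sim2E+F.\tag{2}$$
For a rational number $0<\varepsilon\le1$, set
$$\Delta_X=\Big(1-\frac1m\Big)C+\frac{2-\varepsilon}{m}E,\qquad\text{so that}\qquad-m(K_X+\Delta_X)\equiv\varepsilon E+F.\tag{3}$$

We choose $\varepsilon$ so that $E$ either becomes a branch curve or can be contracted.

| $c$ | $(m,g)$ | $n$ | $\varepsilon$ | the curve $E$ |
|---|---|---|---|---|
| $3$ | $(2,g)$ | $g-2$ | $2/(2g-1)$ | has multiplicity $2g-1$ |
| $2$ | $(3,2)$ | $1$ | $1/2$ | has multiplicity $2$ |
| $1$ | $(4,2),\ (3,3)$ | $2,\ 3$ | $1/n$ | is contracted |
| $0$ | $(5,2),\ (3,4)$ | $3,\ 5$ | $1/n$ | is contracted |

In the first two rows $n\varepsilon<1$, so $\varepsilon E+F$ is ample. Here we take $(S,\Delta)=(X,\Delta_X)$ and $\pi=\mathrm{id}$.

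In the last two rows $(\varepsilon E+F)\cdot E=0$. Here we let $\pi:X\to S=\mathbb P(1,1,n)$ contract $E$, and put $\Delta=\pi_*\Delta_X$.

In every row, $K_X+\Delta_X=\pi^*(K_S+\Delta)$ and $-(K_S+\Delta)$ is ample.

**Lemma 3.** *The pair $(S,\Delta+D)$ is lc for every effective $\mathbb Q$-divisor $D\equiv-(K_S+\Delta)$.*

*Proof.* We must show that $\Delta_X+\pi^*D$ is lc on $X$. Write it as the convex combination
$$\Delta_X+\pi^*D=\Big(1-\frac1m\Big)\Big(C+\frac1{m-1}E\Big)+\frac1m\,\Gamma,\qquad\Gamma=(1-\varepsilon)E+m\,\pi^*D.$$
The divisor $C+\frac1{m-1}E$ is lc by (L1), so it suffices to show that $\Gamma$ is lc.

The divisor $\Gamma$ is effective, and $\Gamma\equiv E+F$ by (3). Given $p\in X$, let $F_p$ be the fiber through $p$. Write $\Gamma=sF_p+\Gamma'$, where $\Gamma'\ge0$ does not contain $F_p$. Since $E+nF$ is nef,
$$s\le\Gamma\cdot(E+nF)=1.$$
Also $\Gamma'\cdot F_p=1$. By (L2), $F_p+\Gamma'$ is lc at $p$, and hence so is $\Gamma$. $\square$

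### 4.3. The orbifolds for $g=1$

As in [K1], let $S$ be a general del Pezzo surface of degree $1$. It is the blow-up of $\mathbb P^2$ at eight base points of a general pencil of cubics. The members of the pencil $|-K_S|$ are reduced, irreducible and at worst nodal, because the other plane cubics form a set of codimension $2$.

Let $C$ be a smooth member and put $\Delta=(1-\frac1m)C$. Then $-(K_S+\Delta)\equiv-\frac1mK_S$ is ample.

The conclusion of Lemma 3 holds here too. We have
$$\Delta+D=\Big(1-\frac1m\Big)C+\frac1m\Gamma,\qquad\Gamma=mD\equiv-K_S,$$
so we need only the well-known fact that $\Gamma$ is lc (cf. [Ch]). To prove it, take $p\in S$ and a member $A\in|-K_S|$ through $p$. The curve $A$ is lc by (L1). Write $\Gamma=sA+\Gamma'$, where $\Gamma'\ge0$ does not contain $A$. Then $1-s=\Gamma'\cdot A\ge0$.

If $s=1$, then $\Gamma=A$, since $A$ is ample. Otherwise $\Gamma''=\Gamma'/(1-s)$ satisfies $\operatorname{mult}_p\Gamma''\le\Gamma''\cdot A=1$. So $\Gamma=sA+(1-s)\Gamma''$ is lc at $p$ by (L2) and (L1).

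### 4.4. The circle bundle

For any of these orbifolds, let $f:L\to(S,\Delta)$ be the unit circle bundle of the orbifold canonical bundle.

**Lemma 4.** *The space $L$ is a manifold.*

*Proof.* Over an orbifold chart $V/G$, the space $L$ is $(V\times S^1)/G$. It suffices to check that each local group acts faithfully on the canonical line.

At a smooth point of $S$, the branch curves are transversal and have coprime multiplicities. The local group is therefore $\mu_a\times\mu_b$ with $a,b\ge1$ coprime. It acts on the canonical line by the product character, which is faithful.

The only remaining point is the vertex $\mathbb C^2_{x,y}/\mu_n$ of $\mathbb P(1,1,n)$, where $\mu_n$ acts by scalars. If $c=0$, the branch curve misses the vertex. The character is $\zeta^2$, which is faithful because $n$ is $3$ or $5$.

If $c=1$, we may take $(x/y,\,y^n)$ as local coordinates on $X$ at $C\cap E$. By transversality, $C$ has an equation $x/y=h(y^n)$. After the equivariant change of coordinate $x\mapsto x-yh(y^n)$, its preimage in $\mathbb C^2$ is $\{x=0\}$. The orbifold chart thus has coordinates $(w,y)$ with $w^m=x$, and its group $\mu_{mn}$ acts by $(\zeta w,\zeta^my)$. The character is $\zeta^{m+1}$. It is faithful because the pair $(m+1,mn)$ is $(5,8)$ or $(4,9)$. $\square$

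**Lemma 5.** *We have $H_1(L)=0$.*

*Proof.* We first choose an affine plane $\mathbb A^2$ with coordinates $u,v$. For $g\ge2$, take $X\setminus(E\cup F_\infty)$, where $F_\infty$ is a fiber. For $g=1$, take the complement in $\mathbb P^2$ of a line missing the eight points. Let $\varphi(u,v)$ be the irreducible polynomial defining $C$ in this plane.

The set $U=\mathbb A^2\setminus\{\varphi=0\}$ is a Zariski open subset of $S$ without orbifold points. The form $\omega=du\wedge dv$ trivializes the canonical bundle over $U$, so $f^{-1}(U)\cong U\times S^1$. Write the points of each fiber as $\lambda\omega$. Since $\varphi$ is irreducible, the winding numbers of $\varphi$ and $\lambda$ identify $H_1(f^{-1}(U))$ with $\mathbb Z^2$. The complement of $f^{-1}(U)$ in $L$ has real codimension $2$, so the map $\mathbb Z^2\to H_1(L)$ is onto.

Each curve in $S\setminus U$ gives a relation. In an orbifold chart at a general point of the curve, suppose that $\varphi$ and $\omega$ have orders $i$ and $j$ along it. A local generator of the canonical bundle lifts a small transversal disc to $L$. The boundary of the lifted disc has class $(i,-j)$, so this class vanishes in $H_1(L)$.

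The curve $C$ has $(i,j)=(m,m-1)$. For $g\ge2$, the fiber $F_\infty$ has $(i,j)=-(d,n+2)$, as one reads off from the classes of $C$ and $K_X$. For $g=1$, an exceptional curve has $(i,j)=(1,1)$. Now
$$\det\begin{pmatrix}m&m-1\\ d&n+2\end{pmatrix}=1,\qquad\det\begin{pmatrix}m&m-1\\ 1&1\end{pmatrix}=1,$$
where the first determinant is the coefficient of $F$ in (2). In both cases the relations generate $\mathbb Z^2$. $\square$

**Proof of the second half of the Theorem.** By Lemmas 4 and 5, $L\to(S,\Delta)$ is a positive Seifert bundle with $H_1(L)=0$. The curve $C$ has genus $g$ and multiplicity $m$, and the only other possible branch curve is rational. Proposition 1 therefore gives $\operatorname{tors}H_2(L)\cong(\mathbb Z/m)^{2g}$.

By Lemma 3, §4.3 and (E1), the base is Kähler–Einstein. By (E2), $L$ is Sasaki–Einstein. $\square$
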